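\documentclass[a4paper,11pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\CS}{\Delta^{-\alpha}\mathcal{T}}

\begin{document}

\title[Two-sided differences and the Poisson equation]
{Two-sided fractional differences and the Poisson equation for
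$(C,\alpha)$-bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abadias, Gal\'e and Lizama that describes
the domain of an admissible function of a Ces\`aro bounded operator by the
convergence of a series. The main estimate follows from a sign rule which becomes
visible when fractional differences are also evaluated at negative integers. One
hypothesis of the theorem turns out to be redundant. The characterizations of the
fractional Poisson equation and of the one-sided Hilbert transform are recovered
in full, without any theorem of Kaluza type.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Throughout, $T$ is a bounded linear operator on a complex Banach space $X$, and
$k^\beta(n)$ is the $n$-th Taylor coefficient of $(1-z)^{-\beta}$. Given
$\alpha>0$, the Ces\`aro sums of $T$ are
$$
\CS(n):=\sum_{j=0}^n k^\alpha(n-j)T^j,\qquad n\in\N_0,
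$$
and $T$ is called $(C,\alpha)$-bounded when
$K:=\sup_n\|\CS(n)\|/k^{\alpha+1}(n)$ is finite. Power-bounded operators have this
property for every $\alpha>0$.

Suppose that $I-T$ has dense range. For power-bounded $T$ and $0<s<1$, Derriennic
and Lin \cite{DL} proved that the fractional Poisson equation $(I-T)^sy=x$ is
solvable exactly when $\sum n^{s-1}T^nx$ converges. The companion statement, that
$-\log(I-T)$ is the one-sided Hilbert transform $\sum n^{-1}T^n$, is due to Cohen,
Cuny and Lin \cite{CCL} and to Haase and Tomilov \cite{HT}. In \cite{HT} both facts
come from one theorem on power series $\ff$ whose reciprocal has nonpositive
coefficients after the first. A theorem of Kaluza \cite{Ka} supplies such series;
see also \cite{CCL2}.

Abadias, Gal\'e and Lizama \cite{AGL} carried this theory over to
$(C,\alpha)$-bounded operators, and rates of convergence were studied afterwards in
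\cite{AG}. The central result is \cite[Th.~8.3]{AGL}. (Our statement numbers and
comparisons refer to the arXiv version of \cite{AGL}.) It says that if
$\ff(z)=\sum f(n)z^n$ is $\alpha$-admissible, $(1-z)\ff$ lies in a certain algebra
$A^\alpha(\D)$, and the fractional differences of $f$ satisfy
$j^\alpha D^\alpha f(j)\to0$, then
\begin{equation}\label{main}
x\in\Dom\ff(T)\iff\sum_{j=0}^\infty D^\alpha f(j)\,\CS(j)x
\ \text{ converges (in norm or weakly),}
\end{equation}
and the sum is $\ff(T)x$.

The purpose of this note is to prove that theorem simply. We keep the strategy of
\cite{HT,AGL}, which is to show that the partial sums $\ff_n$ of the corresponding
scalar series give a bounded approximate identity $\ff_n/\ff$. The bound depends on
the signs of the fractional differences of $\ff_n/\ff$. Those signs were found in
\cite{AGL} by means of a combinatorial identity and a double-series formula for the
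fractional difference of a product \cite[Lemma~5.3, Prop.~5.4, Th.~5.7]{AGL}.

Our observation is that no such formula is needed if one works on $\Z$ instead of
$\N_0$. There $D^\alpha$ is a convolution operator, so the product rule is just
$D^\alpha(h*g)=h*D^\alpha g$. Let $g$ be the coefficient sequence of $1/\ff$. The
numbers whose signs we need are partial sums of the series that recovers $g$ from
$D^\alpha g$. At a positive index all terms of this series are nonpositive. At a
negative index its sum is $0$ and the omitted terms are nonpositive. This settles
the signs. Our argument also does without the uniqueness lemma, the fractional
powers and the mean ergodic theorem of \cite[Sections~3 and~4]{AGL}, and it shows
that the hypothesis $j^\alpha D^\alpha f(j)\to0$ follows from the others.

Section \ref{Pre} fixes notation and recalls the functional calculus of
\cite{ALMV}. This calculus is needed to define $\ff(T)$, and apart from classical
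facts it is the only result we import. Section \ref{Adm} contains the sign rule and
the approximate identity. The proof of \eqref{main} is completed in Section
\ref{Dom} (Theorem \ref{domain}).

The remaining sections recover the applications
\cite[Ths.~9.1, 9.3, 9.5, 9.7]{AGL}. In Section \ref{Ex} we check that $(1-z)^{-s}$
and $-z^{-1}\log(1-z)$ are admissible. For the second function, a classical
integral replaces the higher-order Kaluza theorem proved in the appendix of
\cite{AGL}. Section \ref{Tay} treats the Taylor sums of both functions by a single
estimate. In Section \ref{Poi} we deduce that
\begin{align*}
x\in\Ran(I-T)^s&\iff\textstyle\sum_{n\ge1}n^{s-\alpha-1}\CS(n)x\ \text{ converges},\\
x\in\Dom\log(I-T)&\iff\textstyle\sum_{n\ge1}n^{-\alpha-1}\CS(n)x\ \text{ converges},
\end{align*}
and that the series may be replaced by $\sum n^{s-1}T^nx$ if $\alpha<1-s$, and by
$\sum n^{-1}T^nx$ if $\alpha<1$, respectively.

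\section{Preliminaries}\label{Pre}

Fix $\alpha>0$. A Gothic letter denotes a holomorphic function on the unit disc
$\D$, and the matching italic letter denotes its sequence of Taylor coefficients,
\emph{extended by zero to the negative integers}. Products of functions then
correspond to convolutions on $\Z$. We use the classical relations
$k^\beta*k^\gamma=k^{\beta+\gamma}$, $k^0=\delta_0$ and
\begin{equation}\label{asym}
\frac{\Gamma(n+a)}{\Gamma(n+b)}=n^{a-b}\bigl(1+O(1/n)\bigr),\qquad
k^\beta(n)=\frac{n^{\beta-1}}{\Gamma(\beta)}\bigl(1+O(1/n)\bigr),
\end{equation}
the latter for $\beta\ne0,-1,-2,\dots$; see \cite[Ch.~III]{Z}. Note that $k^\alpha$
is positive on $\N_0$ and not summable, $k^{\alpha+1}$ is increasing, and
$k^{-\alpha}$ is summable.

\medskip
\noindent{\bf Fractional differences.} For a bounded sequence $h$ put
$$
D^\alpha h(v):=\sum_{i=0}^\infty k^{-\alpha}(i)h(v+i),\qquad v\in\Z .
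$$
In general $D^\alpha h$ does not vanish at negative $v$, even though $h$ does.
Being a convolution with a summable kernel, $D^\alpha$ commutes with translations,
preserves $\ell^1(\Z)$ and satisfies
\begin{equation}\label{conv}
D^\alpha(h*g)=h*D^\alpha g,\qquad h\in\ell^\infty(\Z),\ g\in\ell^1(\Z).
\end{equation}
The Weyl sums are $W^{-\beta}h(n):=\sum_{i\ge0}k^\beta(i)h(n+i)$, and the Weyl
difference is $W^\alpha:=D^mW^{-(m-\alpha)}$ with $m=[\alpha]+1$. Since
$k^{m-\alpha}$ is bounded and $k^{-m}$ has finite support, $W^\alpha g=D^\alpha g$
for summable $g$.

\medskip
\noindent{\bf The functional calculus.} Consider the polynomials
$$
\fe_j(z):=\sum_{i=0}^jk^\alpha(j-i)z^i,\qquad j\in\N_0 .
$$
Thus $\fe_j(T)=\CS(j)$ and $\|e_j\|_{\ell^1}=\fe_j(1)=k^{\alpha+1}(j)$. From
$k^{-\alpha}*k^\alpha=\delta_0$ we get $D^\alpha e_j(v)=\delta_0(j-v)$ for $v\ge0$.

The space $A^\alpha(\D)$ consists of the functions $\fh=\sum_jc_j\fe_j$ with
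$\|\fh\|_\alpha:=\sum_j|c_j|k^{\alpha+1}(j)<\infty$. Here $\sum c_je_j$ converges
in $\ell^1$, so $c_j=D^\alpha h(j)$ and
\begin{equation}\label{norm}
\|\fh\|_\alpha=\sum_{v=0}^\infty|D^\alpha h(v)|\,k^{\alpha+1}(v),\qquad
\fh(1)=\sum_{v=0}^\infty D^\alpha h(v)\,k^{\alpha+1}(v).
\end{equation}
In particular $\|z^n\|_\alpha\le\|k^{-\alpha}\|_{\ell^1}k^{\alpha+1}(n)=O(n^\alpha)$.

\begin{theorem}[{\cite[Ths.~2.11 and 3.5]{ALMV}}]\label{calculus}
The Banach space $A^\alpha(\D)$ is an algebra under pointwise multiplication, and
the product is continuous. If $T$ is $(C,\alpha)$-bounded, then
$\fh\mapsto\fh(T):=\sum_jD^\alpha h(j)\CS(j)$ is an algebra homomorphism on
$A^\alpha(\D)$. It has its usual meaning on polynomials, and
$\|\fh(T)\|\le K\|\fh\|_\alpha$.
\end{theorem}

Let $T$ be $(C,\alpha)$-bounded with $\overline{\Ran}(I-T)=X$. Then
$\|T^n\|=O(n^\alpha)$, and a standard argument shows that $I-T$ is injective.
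Indeed, the Abel means
$$
R_r:=(1-r)\sum_{n\ge0}r^nT^n=(1-r)^{\alpha+1}\sum_{n\ge0}r^n\CS(n),\qquad0<r<1,
$$
have norm at most $K$, and $R_r(I-T)=\frac{1-r}{r}(I-R_r)\to0$ as $r\to1$. So
$R_r\to0$ strongly, whereas $R_rx=x$ if $Tx=x$.

Whenever $\fF:=(1-z)\ff$ belongs to $A^\alpha(\D)$, one therefore defines, as in
\cite[Def.~4.4]{AGL},
$$
\ff(T):=(I-T)^{-1}\fF(T),\qquad\Dom\ff(T):=\{x\in X:\fF(T)x\in\Ran(I-T)\}.
$$

\section{Admissibility and two-sided differences}\label{Adm}

\begin{definition}[{\cite[Def.~5.5]{AGL}}]\label{adm}
A holomorphic function $\ff$ on $\D$ is \emph{$\alpha$-admissible} if the following
conditions hold.
\begin{itemize}
\item[(i)] $f$ is bounded, and on $\N_0$ one has $f\ge0$, $D^\alpha f\ge0$ and
$W^{-\alpha}D^\alpha f=f$.
\item[(ii)] $\ff$ has no zeros in $\D$, and for $\fg:=1/\ff$ the sequences $g$ and
$W^\alpha g$ are nonnegative at $0$ and nonpositive at every $n\ge1$.
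\end{itemize}
\end{definition}

For such a function $\fg(r)>0$ on $[0,1)$, whence $\sum_{n\ge1}|g(n)|\le g(0)$.
Thus $g$ is summable, $\fg(1)\ge0$ and $W^\alpha g=D^\alpha g$. The next lemma,
which is the key to the paper, therefore applies to $g$.

\begin{lemma}\label{key}
Let $g$ be a real summable sequence vanishing on the negative integers, and suppose
that $b:=D^\alpha g$ satisfies $b(l)\le0$ for all $l\ge1$.
\begin{itemize}
\item[(i)] One has $\fg\in A^\alpha(\D)$ and
\begin{equation}\label{inv}
g(n)=\sum_{i=0}^\infty k^\alpha(i)\,b(n+i)\qquad\text{for every }n\in\Z .
\end{equation}
\item[(ii)] For $j,v\in\N_0$, the number $(e_j*b)(v)$ is nonpositive if $v>j$ and
nonnegative if $v<j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $0<r<1$ let $\kappa_r$ be the coefficient sequence of
$(1-z)^\alpha(1-rz)^{-\alpha}$. By absolute convergence,
$$
\sum_{i=0}^\infty r^ik^\alpha(i)\,b(n+i)=\sum_{m=0}^\infty\kappa_r(m)\,g(n+m).
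$$
Since $|1-z|\le2|1-rz|$ on $\D$, we have $|\kappa_r(m)|\le2^\alpha$. Also
$\kappa_r(m)\to\delta_0(m)$ as $r\to1$. So the right side tends to $g(n)$ by
dominated convergence. On the left all but finitely many terms are nonpositive, and
monotone convergence gives \eqref{inv}. Summing \eqref{inv} over $n\ge1$ yields
$\sum_{l\ge1}|b(l)|k^{\alpha+1}(l-1)=\sum_{n\ge1}|g(n)|<\infty$. Hence
$\sum_{l\ge0}b(l)\fe_l$ is in $A^\alpha(\D)$, and by \eqref{inv} it equals $\fg$.

(ii) We have
$$
(e_j*b)(v)=\sum_{i=0}^jk^\alpha(i)\,b(v-j+i),
$$
which is a partial sum of the series \eqref{inv} with $n=v-j$. If $v>j$, all its
terms are nonpositive. If $v<j$, the full series has sum $g(v-j)=0$. The omitted
terms involve only values $b(l)$ with $l>v\ge0$, so they are nonpositive, and the
partial sum is nonnegative.
\end{proof}

Taking $n=0$ in \eqref{inv} gives $b(0)\ge g(0)$. So the condition
$W^\alpha g(0)\ge0$ in Definition \ref{adm} is a consequence of the others.

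\begin{theorem}\label{bai}
Let $\ff$ be $\alpha$-admissible. Put $\fg:=1/\ff$, $a_j:=D^\alpha f(j)$ and
$\ff_n:=\sum_{j=0}^{n-1}a_j\fe_j$ for $n\ge1$.
\begin{itemize}
\item[(i)] $\|1-\ff_n\fg\|_\alpha\le1$ for every $n$.
\item[(ii)] If $\fF=(1-z)\ff\in A^\alpha(\D)$, then $n^\alpha a_n\to0$ and
$(1-z)\ff_n\to\fF$ in $A^\alpha(\D)$.
\end{itemize}
\end{theorem}

\begin{proof}
The identity $W^{-\alpha}D^\alpha f=f$ says that $f=\sum_{j\ge0}a_je_j$ pointwise.
So the remainders $r_n:=f-f_n=\sum_{j\ge n}a_je_j$ satisfy $0\le r_n\le f$ and tend
to $0$ pointwise.

(i) The function $\fu:=1-\ff_n\fg$ is in $A^\alpha(\D)$ by Lemma \ref{key}\,(i),
and $u=\delta_0-f_n*g=r_n*g$. Put $b=D^\alpha g$. Applying \eqref{conv} to these
two expressions for $u$, we obtain
$$
D^\alpha u(v)=-\sum_{j<n}a_j\,(e_j*b)(v)\quad(v\ge n),\qquad
D^\alpha u(v)=\sum_{j\ge n}a_j\,(e_j*b)(v)\quad(0\le v<n).
$$
The interchange of sums in the second formula is valid because
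$r_n*|b|\le\|f\|_{\ell^\infty}\|b\|_{\ell^1}$. By Lemma \ref{key}\,(ii), both
expressions are nonnegative. Hence \eqref{norm} gives
$\|\fu\|_\alpha=\fu(1)=1-\ff_n(1)\fg(1)\le1$.

(ii) Multiplying a function $\fh$ by $1-z$ replaces $D^\alpha h(v)$ by
$D^\alpha h(v)-D^\alpha h(v-1)$. So the hypothesis gives
$$
\varepsilon_n:=\sum_{v>n}|a_v-a_{v-1}|\,k^{\alpha+1}(v)\longrightarrow0 .
$$
In particular $(a_v)$ converges. Its limit is $0$, because
$\sum_va_vk^\alpha(v)=f(0)$ is finite. As $k^{\alpha+1}$ increases, it follows that
$a_nk^{\alpha+1}(n)\le\varepsilon_n$. Finally, $D^\alpha r_n(v)$ equals $0$ for
$0\le v<n$ and $a_v$ for $v\ge n$, so
$$
\|\fF-(1-z)\ff_n\|_\alpha=|D^\alpha r_n(-1)|+a_nk^{\alpha+1}(n)+\varepsilon_n .
$$
The first term tends to $0$ by dominated convergence.
\end{proof}

\section{Domains of operator functions}\label{Dom}

The passage from approximate identities to domains is the argument of Haase and
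Tomilov \cite{HT}, also used in \cite{AGL}. We state it for arbitrary polynomials
because it will be applied twice.

\begin{lemma}\label{soft}
Let $T$ be $(C,\alpha)$-bounded with $\overline{\Ran}(I-T)=X$. Suppose that
$\fg=1/\ff$ and $\fF=(1-z)\ff$ belong to $A^\alpha(\D)$, and let $\fp_n$ be
polynomials such that
\begin{equation}\label{hyp}
\sup_n\|\fp_n\fg\|_\alpha<\infty,\qquad(1-z)\fp_n\to\fF\ \text{ in }A^\alpha(\D).
\end{equation}
Then $\ff(T)=\fg(T)^{-1}$. If $x\in\Dom\ff(T)$, then $\fp_n(T)x\to\ff(T)x$ in norm.
Conversely, if $\fp_n(T)x$ converges weakly, then $x\in\Dom\ff(T)$.
\end{lemma}

\begin{proof}
We have $\fF(T)\fg(T)=\fg(T)\fF(T)=I-T$, and $I-T$ is injective. Therefore
$\fF(T)x=(I-T)y$ if and only if $x=\fg(T)y$; that is, $\ff(T)=\fg(T)^{-1}$.

By \eqref{hyp}, the operators $\fp_n(T)\fg(T)$ are uniformly bounded and
$\fp_n(T)\fg(T)(I-T)\to\fF(T)\fg(T)=I-T$. Since $\Ran(I-T)$ is dense, they converge
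strongly to $I$. So $\fp_n(T)x\to y$ whenever $x=\fg(T)y$. Conversely, if
$\fp_n(T)x\to y$ weakly, then $\fF(T)x=\lim_n(I-T)\fp_n(T)x=(I-T)y$.
\end{proof}

We arrive at \cite[Th.~8.3]{AGL}, with the hypothesis $j^\alpha D^\alpha f(j)\to0$
removed.

\begin{theorem}\label{domain}
Let $\alpha>0$, let $\ff$ be $\alpha$-admissible with $(1-z)\ff\in A^\alpha(\D)$,
and let $T$ be $(C,\alpha)$-bounded with $\overline{\Ran}(I-T)=X$. For $x\in X$ the
following are equivalent.
\begin{itemize}
\item[(i)] $x\in\Dom\ff(T)$.
\item[(ii)] $\sum_{j\ge0}D^\alpha f(j)\,\CS(j)x$ converges in norm.
\item[(iii)] $\sum_{j\ge0}D^\alpha f(j)\,\CS(j)x$ converges weakly.
\end{itemize}
When these conditions hold, the sum of the series is $\ff(T)x$.
\end{theorem}

\begin{proof}
The partial sums are the vectors $\ff_n(T)x$. By Lemma \ref{key}\,(i) and Theorem
\ref{bai}, Lemma \ref{soft} applies with $\fp_n=\ff_n$.
\end{proof}

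\section{Examples}\label{Ex}

Suppose that $h(n)=\int_0^1t^nw(t)\,dt$ for all $n\ge n_0$, where $w$ has constant
sign and $t^{n_0}w(t)$ is integrable. By Fubini's theorem,
\begin{equation}\label{moment}
D^\alpha h(n)=\int_0^1t^n(1-t)^\alpha w(t)\,dt,\qquad n\ge n_0 .
\end{equation}
If $f$ has this form with $n_0=0$ and $w\ge0$, then it satisfies Definition
\ref{adm}\,(i), because $\sum_ik^\alpha(i)t^i=(1-t)^{-\alpha}$. Moreover
$\fF=(1-z)\ff$ is then in $A^\alpha(\D)$, by Lemma \ref{key}\,(i). Indeed, $F$ is
summable since $f$ decreases on $\N_0$, and
$D^\alpha F(n)=D^\alpha f(n)-D^\alpha f(n-1)\le0$ for $n\ge1$ by \eqref{moment}. So
Theorem \ref{domain} applies to $\ff$ as soon as Definition \ref{adm}\,(ii) is
checked.

\begin{example}\label{power}
Euler's Beta integral gives
$$
k^\sigma(n)=\frac{\sin\pi\sigma}{\pi}\int_0^1t^{n+\sigma-1}(1-t)^{-\sigma}\,dt,
\qquad0<|\sigma|<1,\quad n+\sigma>0 .
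$$
Let $0<s<1$. Taking $\sigma=s$, we see that $k^s$ has the form above with $n_0=0$
and $w\ge0$, and
\begin{equation}\label{Dk}
D^\alpha k^s(n)=\frac{\sin(\pi s)\,\Gamma(1-s+\alpha)}{\pi}\,
\frac{\Gamma(n+s)}{\Gamma(n+\alpha+1)},\qquad n\ge0 .
\end{equation}
Taking $\sigma=-s$ and $n_0=1$, we see that $k^{-s}(n)$ and $D^\alpha k^{-s}(n)$
are negative for $n\ge1$. Hence $(1-z)^{-s}$ is $\alpha$-admissible for every
$\alpha>0$.
\end{example}

\begin{example}\label{log}
Let $\fL(z):=-z^{-1}\log(1-z)$. Then $L(n)=1/(n+1)=\int_0^1t^n\,dt$, so
\begin{equation}\label{DL}
D^\alpha L(n)=B(n+1,\alpha+1),\qquad n\ge0,
\end{equation}
where $B$ is the Beta function. The function $\fL$ has no zeros in $\D$, and
$$
\frac1{\fL(z)}=\int_0^1(1-z)^s\,ds .
$$
(This is the classical formula behind the Gregory coefficients.) Thus the
coefficients of $1/\fL$ are $g(n)=\int_0^1k^{-s}(n)\,ds$. Since $|k^{-s}(n)|\le1$,
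we also have $D^\alpha g(n)=\int_0^1D^\alpha k^{-s}(n)\,ds$. Both are negative for
$n\ge1$ by Example \ref{power}. Hence $\fL$ is $\alpha$-admissible for every
$\alpha>0$.
\end{example}

\section{Approximate identities from Taylor sums}\label{Tay}

In this section either $\ff=(1-z)^{-s}$ with $0<s<1$, or $\ff=\fL$, in which case
we put $s=0$. As before, $\fg=1/\ff$ and $\fF=(1-z)\ff$. In both cases $f$ is
positive and decreasing on $\N_0$, and
$$
f(n)=O(n^{s-1}),\qquad F(n)=O(n^{s-2}),\qquad\sum_{i=0}^mg(i)\le k^{1-s}(m).
$$
The last relation is an equality if $s>0$. If $s=0$, it holds because $g(0)=1$ and
the other $g(i)$ are nonpositive.

The next result takes the place of \cite[Ths.~7.1 and 7.3]{AGL}. As there, signs
reduce the norm to a finite sum. We then bound that sum using only the monotonicity
of $f$.

\begin{theorem}\label{taylor}
If $0<\alpha<1-s$, the polynomials $\fp_n(z):=\sum_{j=0}^{n-1}f(j)z^j$, $n\ge1$,
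satisfy \eqref{hyp}.
\end{theorem}

\begin{proof}
We have $(1-z)\fp_n=\sum_{j<n}F(j)z^j-f(n-1)z^n$. This tends to $\fF$ in
$A^\alpha(\D)$, since $\|z^j\|_\alpha=O(j^\alpha)$ and $\alpha+s<1$.

Now put $\fu:=1-\fp_n\fg=(\ff-\fp_n)\fg$. The first expression shows that, for
$v\ge n$,
$$
u(v)=-\sum_{j<n}f(j)g(v-j)\ge0,\qquad
D^\alpha u(v)=-\sum_{j<n}f(j)D^\alpha g(v-j)\ge0 .
$$
The second shows that $u(v)=0$ for $v<n$ and that, for $m\ge0$,
$$
u(n+m)=\sum_{i=0}^mg(i)f(n+m-i)\le f(n+m)\sum_{i=0}^mg(i)\le f(n+m)\,k^{1-s}(m).
$$
Here we used that $g(i)\le0$ and $f(n+m-i)\ge f(n+m)$ for $1\le i\le m$.

As $\alpha<1$, we have $k^{-\alpha}(i)<0$ for $i\ge1$ and
$\sum_{i\ge0}k^{-\alpha}(i)=0$, so $\sum_{i>m}|k^{-\alpha}(i)|=k^{1-\alpha}(m)$.
For $0\le v<n$ we have $D^\alpha u(v)=\sum_{m\ge0}k^{-\alpha}(n+m-v)u(n+m)$. Hence
\eqref{norm} and $\fu(1)\le1$ give
\begin{align*}
\|\fu\|_\alpha&\le\fu(1)+2\sum_{v=0}^{n-1}|D^\alpha u(v)|\,k^{\alpha+1}(v)
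\le1+2k^{\alpha+1}(n)\sum_{m=0}^\infty k^{1-\alpha}(m)\,u(n+m)\\
&\le1+Cn^\alpha\sum_{m=0}^\infty(m+1)^{-\alpha-s}(n+m)^{s-1},
\end{align*}
with $C$ independent of $n$. In the last sum the terms with $m<n$ contribute
$O(n^{s-1}n^{1-\alpha-s})$, and the others contribute
$O(\sum_{m\ge n}m^{-\alpha-1})$. Both quantities are $O(n^{-\alpha})$.
\end{proof}

\section{The Poisson equation and the logarithm}\label{Poi}

Let $T$ be $(C,\alpha)$-bounded with $\overline{\Ran}(I-T)=X$. The operators
$(I-T)^{\pm s}$ and $\log(I-T)$ are those that Section \ref{Pre} assigns to
$(1-z)^{\pm s}$ and $\log(1-z)$, as in \cite{AGL}. In the two theorems below,
convergence may be understood either in norm or weakly.

\begin{theorem}\label{poisson}
Let $0<s<1$ and $x\in X$.
\begin{itemize}
\item[(i)] $x\in\Ran(I-T)^s$ if and only if $\sum_{n\ge1}n^{s-\alpha-1}\CS(n)x$
converges. In that case
$$
(I-T)^{-s}x=\frac{\sin(\pi s)\,\Gamma(1-s+\alpha)}{\pi}
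\sum_{n=0}^\infty\frac{\Gamma(n+s)}{\Gamma(n+\alpha+1)}\,\CS(n)x .
$$
\item[(ii)] If $\alpha<1-s$, then $x\in\Ran(I-T)^s$ if and only if
$\sum_{n\ge1}n^{s-1}T^nx$ converges. In that case
$(I-T)^{-s}x=\sum_{n\ge0}k^s(n)T^nx$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{soft}, $\Dom(I-T)^{-s}=\Ran(I-T)^s$. For the series that represent
$(I-T)^{-s}x$, part (i) follows from Theorem \ref{domain} and \eqref{Dk}, and part
(ii) from Theorem \ref{taylor} and Lemma \ref{soft}. By \eqref{asym}, replacing the
coefficients of these series by their leading terms changes the $n$-th term by
$O(n^{s-2})$ in (i) and by $O(n^{s+\alpha-2})$ in (ii). These errors are summable.
\end{proof}

\begin{theorem}\label{hilbert}
Let $x\in X$, and let $\psi$ be the digamma function.
\begin{itemize}
\item[(i)] $x\in\Dom\log(I-T)$ if and only if $\sum_{n\ge1}n^{-\alpha-1}\CS(n)x$
converges. In that case
$$
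\log(I-T)x=\bigl(\psi(\alpha+1)-\psi(1)\bigr)x-\sum_{n=1}^\infty B(n,\alpha+1)\,\CS(n)x .
$$
\item[(ii)] If $\alpha<1$, then $x\in\Dom\log(I-T)$ if and only if
$\sum_{n\ge1}n^{-1}T^nx$ converges. In that case
$\log(I-T)x=-\sum_{n\ge1}n^{-1}T^nx$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\fF=(1-z)\fL$, so that $(1-z)\log(1-z)=-z\fF$. The vector
$-T\fF(T)x=(I-T)\fF(T)x-\fF(T)x$ lies in $\Ran(I-T)$ exactly when $\fF(T)x$ does.
Hence $\log(I-T)$ and $\fL(T)$ have the same domain, and $\log(I-T)=-T\fL(T)$ on
it.

(i) By Theorem \ref{domain} and \eqref{DL}, this domain is the set of $x$ for which
$\sum_{n\ge0}B(n+1,\alpha+1)\CS(n)x$ converges, and the sum is $\fL(T)x$. The
criterion follows from \eqref{asym}, the error in the $n$-th term being
$O(n^{-2})$. For the formula, apply $-T$ to the series and use
$$
T\CS(n-1)=\CS(n)-k^\alpha(n)I,\qquad
B(n,\alpha+1)\,k^\alpha(n)=\frac1n-\frac1{n+\alpha}\qquad(n\ge1),
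$$
together with
$\sum_{n\ge1}\bigl(\frac1n-\frac1{n+\alpha}\bigr)=\psi(\alpha+1)-\psi(1)
=\int_0^1\frac{1-t^\alpha}{1-t}\,dt$.

(ii) By Theorem \ref{taylor} and Lemma \ref{soft}, the domain is also the set of
$x$ for which $\sum_{n\ge0}(n+1)^{-1}T^nx$ converges, again with sum $\fL(T)x$.
Replacing $(n+1)^{-1}$ by $n^{-1}$ for $n\ge1$ produces a summable error
$O(n^{\alpha-2})$. Applying $-T$ to the series for $\fL(T)x$ gives the formula.
\end{proof}

\begin{remark}
A power-bounded $T$ is $(C,\alpha)$-bounded for arbitrarily small $\alpha>0$, and
Fubini's theorem gives $\fh(T)=\sum_nh(n)T^n$ for $\fh\in A^\alpha(\D)$. So the
second parts of Theorems \ref{poisson} and \ref{hilbert} also cover the case
$\alpha=0$, which is the setting of \cite{DL,CCL,HT}.
\end{remark}

\end{document}
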